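\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\swapnumbers

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cond}[1]{\ensuremath{(\mathrm I_{#1})}}

\begin{document}
\title[A short proof of non-uniform Edgeworth expansions]{A short proof of non-uniform Edgeworth expansions for weakly dependent random variables}
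\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short self-contained proof of Hafouta's abstract theorem on non-uniform Edgeworth expansions, with the same orders, weights, normalizations and error terms. It consists of three elementary lemmas: one estimate in a submultiplicative seminorm, Esseen's smoothing argument for the measure $x^k\,dF(x)$, and one use of Taylor's formula. The original statement needs a correction. It assumes decay of the $m$-th derivative of the characteristic function, while its proof also uses decay of the characteristic function itself, and we show by an example that the statement is false without the latter. We prove the full conclusion under both conditions. Under the printed hypotheses alone we prove it outside every neighborhood of the origin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform and non-uniform Edgeworth expansions}
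Consider centered random variables $S_n$ whose standard deviations $\sig_n$ tend to infinity, and denote by $\Phi$ and $\varphi$ the standard normal distribution function and density. For many partial sums the distribution function of $S_n/\sig_n$ is within $O(\sig_n^{-1})$ of $\Phi$. An Edgeworth expansion improves this approximation by adding corrections in powers of $\sig_n^{-1}$. In a non-uniform expansion the error also decays in the space variable.

\begin{definition}
Let $W_n=(S_n-A_n)/B_n$, where $A_n=O(1)$ and $B_n=\sig_n+O(1)$. An \emph{expansion of order $r$ with power $m$} is an estimate
$$
\Big|\bbP(W_n\leq x)-\Phi(x)-\varphi(x)\sum_{j=1}^rB_n^{-j}H_{j,n}(x)\Big|\leq C_nB_n^{-r}(1+|x|)^{-m},\qquad x\in\bbR,
$$
in which $C_n\to0$ and the $H_{j,n}$ are polynomials with degrees and coefficients bounded in $n$. It is called \emph{uniform} if $m=0$.
\end{definition}

For independent summands the uniform theory is due to Cram\'er and Esseen (see \cite{Ess,Feller}), and non-uniform expansions can be found in \cite{Osipov,Petrov,BR}. Under weak dependence, uniform expansions were derived from conditions of Fourier type in \cite{FL,DolgHaf}, among other works. Non-uniform Berry--Esseen bounds appear in \cite{NonUBE} and, under different hypotheses, in the recent paper \cite{Jirak}. Hafouta \cite[Theorem 8]{Haf} gave an abstract criterion for non-uniform expansions of higher order and applied it to Markov chains, dynamical systems and products of random matrices. That criterion is the subject of this paper.

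\subsection{Main results: a short proof and a corrected hypothesis}
Let $f_n$ be the characteristic function of $S_n/\sig_n$. The criterion has two hypotheses. The first bounds the derivatives of $\ln f_n$ for $|t|\leq\ve\sig_n$. The second says that an integral of $|f_n^{(m)}(t)/t|$ over higher frequencies is small. The proof in \cite{Haf} also uses the smallness of the same integral of $|f_n(t)/t|$. This does not follow from the two hypotheses, and \emph{the theorem as printed is false} (Proposition \ref{Counter}).

Theorem \ref{Main}(i) is the theorem of \cite{Haf} with this condition made explicit and nothing else changed. Theorem \ref{Main}(ii) shows that under the printed hypotheses the estimate can fail only near $x=0$.

\subsection{The method and its relation to earlier work}
The only earlier proof we know is the one in \cite{Haf}, which relies on \cite{NonUBE}. We keep its classical Fourier-analytic outline and replace each of its three components.

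\subsubsection{\textbf{Derivatives of the characteristic function}}
The expansion of $f_n,f_n',\dots,f_n^{(m)}$ is imported in \cite{Haf} from \cite[Section 3]{NonUBE}. There it takes ten auxiliary statements, which use Fa\`a di Bruno's formula, Cauchy estimates, sums over multi-indices and a splitting at $|t|\asymp\sig_n^{1/3}$. We observe that the textbook estimate for $f_n$ itself (as in \cite[Ch.~XVI.2]{Feller}) needs only the triangle inequality and submultiplicativity. So we may replace the absolute value by a rescaled pointwise version of the standard algebra norm of $C^m$, and this treats all the derivatives at once (Lemma \ref{Fourier}).

\subsubsection{\textbf{Smoothing}}
In \cite{Haf} a weighted smoothing inequality is quoted from \cite[Ch.~VI, Lemma 8]{Petrov} and then transformed by an integral identity from \cite{Bobkov}. We prove what is needed directly, by running Esseen's argument \cite{Ess}, \cite[Ch.~XVI.3]{Feller} on the measure $x^k\,dF(x)$ (Lemma \ref{Smooth}). Inequalities of this kind are known (see \cite[Sections 16--18]{Bobkov} and \cite{Pin1}), and so is the idea of weighting the measure. Even powers are used as weights in \cite{BR}. Closest to our argument is Pinelis \cite{Pin2}, who applies Prawitz's inequality to $x^k\,dF(x)$ and to a companion measure on each half-line, with a separate estimate for odd $k$. Here the change of sign for odd $k$ costs one line, because the weight is tiny where it changes sign.

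\subsubsection{\textbf{Normalization and lower orders}}
In \cite{Haf} general $A_n$ and $B_n$ are handled by expanding three functions and distinguishing three ranges of $x$, and another lemma lowers the order. We do not sort terms by powers of $\sig_n^{-1}$ on the Fourier side at all. Following the classical way of generating Edgeworth polynomials, we treat $1/B_n$ as a continuous variable. One Taylor expansion in this variable produces the polynomials, changes the normalization and gives every order (Lemma \ref{Taylor}).

\smallskip
Beyond calculus, the proof uses only the Fourier inversion formula and the standard relation between moments and derivatives of a characteristic function.

\section{The abstract result}\label{SecMain}
Let $S_n$ be centered, with $0<\sig_n=\|S_n\|_{L^2}\to\infty$. Let $A_n\in\bbR$ and $B_n>0$ be such that $A_n$ and $\be_n=B_n-\sig_n$ are bounded. Put
$$
F_n(x)=\bbP\Big(\frac{S_n-A_n}{B_n}\leq x\Big),\qquad f_n(t)=\bbE[e^{itS_n/\sig_n}],\qquad \Lambda_n(t)=\ln f_n(t)+\frac{t^2}2,
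$$
where the logarithm is the continuous branch vanishing at $t=0$. Fix an integer $m\geq3$. The following hypothesis is \cite[Assumption 4]{Haf}, and it originates in \cite{DolgHaf}.

\begin{assumption}\label{Grow}
There are $L,\ve>0$ such that every $\Lambda_n$ is defined and $m+1$ times differentiable on $[-\ve\sig_n,\ve\sig_n]$, and on this interval
$$
|\Lambda_n^{(j)}(t)|\leq L\sig_n^{-(j-2)},\qquad 3\leq j\leq m+1.
$$
\end{assumption}

One of $m$ and $m+1$ is even, and a derivative of even order of a characteristic function at $0$ forces the corresponding moment to be finite. Hence $\bbE|S_n|^m<\infty$ and $f_n\in C^m(\bbR)$. Moreover $\Lambda_n(0)=\Lambda_n'(0)=\Lambda_n''(0)=0$. The numbers
$$
\la_{j,n}=i^{-j}\sig_n^{j-2}\Lambda_n^{(j)}(0),\qquad 3\leq j\leq m,
$$
are the cumulants of $S_n$ divided by $\sig_n^2$. They are real, and $|\la_{j,n}|\leq L$.

\begin{definition}
Let $0\leq k\leq m$. Condition \cond{k} holds if for all sufficiently small $c>0$ and all sufficiently large $K$,
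$$
\int_{c\sig_n\leq|t|\leq K\sig_n^{m-2}}\frac{|f_n^{(k)}(t)|}{|t|}\,dt=o(\sig_n^{-(m-2)}).
$$
\end{definition}

\begin{theorem}\label{Main}
Under Assumption \ref{Grow} there are polynomials $H_{j,n}$, of degrees bounded in $n$, whose coefficients are fixed polynomials in $A_n,\be_n,\la_{3,n},\dots,\la_{m,n}$ (and so are bounded), such that the functions
$$
\Psi_{r,n}(x)=\Phi(x)+\varphi(x)\sum_{j=1}^rB_n^{-j}H_{j,n}(x),\qquad r=1,\dots,m-2,
$$
have the following properties.

(i) If \cond{0} and \cond{m} hold, then there are $C_n\to0$ such that
\begin{equation}\label{Goal}
|F_n(x)-\Psi_{r,n}(x)|\leq C_nB_n^{-r}(1+|x|)^{-m}
\end{equation}
for all $x\in\bbR$. Consequently $\|F_n-\Psi_{r,n}\|_{L^p(dx)}=o(\sig_n^{-r})$ for every $p>1/m$.

(ii) If only \cond{m} is assumed, then for each $\del>0$ there are $C_n\to0$ such that \eqref{Goal} holds for all $|x|\geq\del$. In this case, therefore, \eqref{Goal} holds on all of $\bbR$ if and only if $\sup_x|F_n(x)-\Psi_{r,n}(x)|=o(B_n^{-r})$.
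\end{theorem}

Condition \cond{0} cannot be deleted from part (i).

\begin{proposition}\label{Counter}
There is a sequence $(S_n)$ which satisfies Assumption \ref{Grow} and \cond{m} for every $m\geq3$, but does not admit even a uniform expansion of order $1$.
\end{proposition}

\begin{remark}
The printed hypotheses of \cite[Theorem 8]{Haf} are Assumption \ref{Grow} and \cond{m}. In \cite[Section 4.3]{Haf} it is asserted that the integral of $|f_n(t)-g_{m,n}(t)|/|t|$ over $c\sig_n\leq|t|\leq K\sig_n^{m-2}$ is $o(\sig_n^{-(m-2)})$, where $g_{m,n}$ is the Fourier transform of the Edgeworth measure. As $g_{m,n}$ is exponentially small on that range, this assertion is equivalent to \cond{0}. So part (i) assumes exactly what that proof uses. In the applications in \cite{Haf}, condition \cond{m} is obtained from norm bounds on products of Fourier operators. Such bounds control $f_n$ as well, so Proposition \ref{Counter} is not an objection to those applications.
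\end{remark}

\subsection{A formula for the polynomials}\label{Form}
Until the end of Section \ref{SN} we mostly omit the index $n$. The letter $C$ denotes constants which do not depend on $n$ or on the variables $x,y,t,b$. For real $s$ let
\begin{equation}\label{Gdef}
q_s(z)=\sum_{j=3}^m\frac{\la_js^{j-2}}{j!}z^j,\qquad G_s=\sum_{l=0}^{m-2}\frac1{l!}\Big[q_s\Big(-\frac{d}{dx}\Big)\Big]^l\,\Phi .
\end{equation}
Every derivative of $\Phi$ is a polynomial multiple of $\varphi$. Hence, with $\la=(\la_3,\dots,\la_m)$,
\begin{equation}\label{Gform}
G_s(x)=\Phi(x)+s\,\varphi(x)P(x,s,\la)
\end{equation}
for a real polynomial $P$ which depends only on $m$. We define $H_{j,n}$ by
\begin{equation}\label{Hdef}
U(b,x)=G_{b/(1-\be b)}\Big(\frac{x+Ab}{1-\be b}\Big),\qquad \varphi(x)H_{j,n}(x)=\frac1{j!}\,\partial_b^jU(0,x).
\end{equation}
For instance, $H_{1,n}(x)=A_n+\be_nx+\frac16\la_{3,n}(1-x^2)$. When $A=\be=0$, the function $\varphi H_{j,n}$, $j\leq m-2$, is the coefficient of $s^j$ in $G_s$, which is the usual $j$-th Edgeworth correction.

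\section{Reduction to the self-normalized case: proof of Theorem \ref{Main} relying on Proposition \ref{SelfNorm}}\label{Reduc}
The next statement is proved in Section \ref{SN}.

\begin{proposition}\label{SelfNorm}
Let $0\leq k\leq m$. Under Assumption \ref{Grow} and \cond{k},
$$
\sup_{y\in\bbR}|y|^k\,\big|\bbP(S/\sig\leq y)-G_{1/\sig}(y)\big|=o(\sig^{-(m-2)}).
$$
\end{proposition}

To deduce the theorem we expand $U$ in its first variable. Set $\Psi_{0,n}=\Phi$.

\begin{lemma}\label{Taylor}
The functions $H_{j,n}$ in \eqref{Hdef} are polynomials of the form stated in Theorem \ref{Main}. For $0\leq r\leq m-2$, all large $n$ and all $x$,
$$
|U(1/B,x)-\Psi_{r,n}(x)|\leq CB^{-(r+1)}(1+|x|)^{-m}.
$$
\end{lemma}

\begin{proof}
Put $w=(1-\be b)^{-1}$ and $y=w(x+Ab)$, so that $U=\Phi(y)+bw\,\varphi(y)P(y,bw,\la)$. We have $\partial_bw=\be w^2$ and $\varphi'(y)=-y\varphi(y)$. By induction on $j\geq1$, the derivative $\partial_b^jU$ is therefore $\varphi(y)$ times a polynomial in $x,b,w,A,\be,\la$ which depends only on $j$ and $m$. At $b=0$ we have $w=1$ and $y=x$, which proves the first assertion.

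Choose $b_0>0$ with $b_0|A_n|\leq\frac12$ and $b_0|\be_n|\leq\frac12$ for all $n$. For $0\leq b\leq b_0$ we have $\frac23\leq w\leq2$ and $|y|\geq\frac23|x|-1$. The factor $\varphi(y)$ then gives $|\partial_b^{r+1}U(b,x)|\leq C(1+|x|)^{-m}$. Since $U(0,x)=\Phi(x)$, the estimate is Taylor's formula for $U(\cdot,x)$ on $[0,1/B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For each $n$ the function $(1+|x|)^m|F_n(x)-\Psi_{r,n}(x)|$ is bounded, by Markov's inequality. So we may assume that $n$ is large. With $y=(Bx+A)/\sig$ we have
$$
F_n(x)=\bbP(S/\sig\leq y),\qquad U(1/B,x)=G_{1/\sig}(y).
$$
Since $B/\sig\to1$ and $A/\sig\to0$, for large $n$ we have $(1+|x|)^m\leq C(1+|y|^m)$ for all $x$, and $(1+|x|)^m\leq C_\del|y|^m$ for $|x|\geq\del$. Apply Proposition \ref{SelfNorm} with $k=0$ and $k=m$ in case (i), and with $k=m$ in case (ii). It gives
$$
(1+|x|)^m\,|F_n(x)-U(1/B,x)|=o(B^{-(m-2)}),
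$$
uniformly on $\bbR$ in case (i) and on $\{|x|\geq\del\}$ in case (ii). Lemma \ref{Taylor} now yields \eqref{Goal} for every $r\leq m-2$. The $L^p$ estimate follows because $(1+|x|)^{-m}\in L^p(dx)$ for $p>1/m$. The last assertion of (ii) follows by taking $\del=1$, since the weight is bounded on $[-1,1]$.
\end{proof}

\section{Proofs in the self-normalized case}\label{SN}
In this section $s=1/\sig$.

\subsection{The characteristic function and its derivatives}
Applying $-d/dx$ to a function multiplies its Fourier transform by $it$. So by \eqref{Gdef},
\begin{equation}\label{gdef}
g(t):=\int e^{itx}\,dG_s(x)=e^{-t^2/2}\sum_{l=0}^{m-2}\frac{Q(t)^l}{l!},
\end{equation}
where $Q(t)=q_s(it)$ is the Taylor polynomial of $\Lambda$ of degree $m$ at the origin.

\begin{lemma}\label{Fourier}
Under Assumption \ref{Grow} there is $c_0>0$ such that for $0\leq k\leq m$ and $0<|t|\leq c_0\sig$,
$$
|f^{(k)}(t)-g^{(k)}(t)|\leq Cs^{m-1}|t|^{m+1-k}e^{-t^2/8}.
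$$
\end{lemma}

\begin{proof}
Fix $t$ with $0<|t|<\ve\sig$. For $u$ of class $C^m$ near $t$ put
$$
\|u\|=\sum_{k=0}^m\frac{|t|^k}{k!}\,|u^{(k)}(t)|.
$$
This is a seminorm with $\|1\|=1$, and Leibniz's rule gives $\|uv\|\leq\|u\|\,\|v\|$. The monomial of degree $j\leq m$ has seminorm $(2|t|)^j$. The remainder $R=\Lambda-Q$ satisfies $|R^{(k)}(t)|\leq Ls^{m-1}|t|^{m+1-k}$ for $k\leq m$, by Taylor's formula. Since $s|t|\leq\ve$, we get
$$
\|Q\|\leq Cs|t|^3,\qquad \|R\|\leq Cs^{m-1}|t|^{m+1}\leq Cs|t|^3 .
$$
Choose $c_0\in(0,\ve)$ so small that $\|Q\|+\|R\|\leq t^2/4$ whenever $s|t|\leq c_0$. Now
$$
f-g=e^{-t^2/2}\Big(e^Q(e^R-1)+\sum_{l\geq m-1}\frac{Q^l}{l!}\Big).
$$
The Gaussian factor has seminorm at most $C(1+|t|)^{2m}e^{-t^2/2}$. The exponential series may be differentiated term by term, so the second factor has seminorm at most $(\|R\|+\|Q\|^{m-1})e^{\|Q\|+\|R\|}$. As $3(m-1)\geq m+1$, for $|t|\leq c_0\sig$ we obtain
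$$
\|f-g\|\leq Cs^{m-1}\big(|t|^{m+1}+|t|^{3(m-1)}\big)(1+|t|)^{2m}e^{-t^2/4}\leq Cs^{m-1}|t|^{m+1}e^{-t^2/8}.
$$
The $k$-th term of $\|f-g\|$ gives the lemma.
\end{proof}

\subsection{A weighted smoothing inequality}

\begin{lemma}\label{Smooth}
Let $k\geq0$ be an integer and let $F$ be a distribution function with a finite $k$-th absolute moment. Let $G$ be a real $C^1$ function with $G(-\infty)=0$ and $G(\infty)=1$, such that $|x^kG'(x)|$ is integrable and bounded by $M$. Denote the Fourier--Stieltjes transforms of $F$ and $G$ by $f$ and $g$. Then for every $T\geq1$,
$$
\sup_{x\in\bbR}|x|^k|F(x)-G(x)|\leq2J+3\eta,
$$
where
$$
J=\int_{-T}^T\frac{|f^{(k)}(t)-g^{(k)}(t)|}{|t|}\,dt,\qquad \eta=\frac{12M+24^k}{T}.
$$
\end{lemma}

\begin{proof}
The finite signed measure $d\nu(y)=y^k\,d(F-G)(y)$ has Fourier transform $\hat\nu=i^{-k}(f-g)^{(k)}$. Put $D(x)=\nu((-\infty,x])$ and $\Delta=\sup|D|$. We first note that
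\begin{equation}\label{Unweight}
|x|^k|F(x)-G(x)|\leq2\Delta .
\end{equation}
This is clear if $k=0$ or $x=0$. Otherwise the left side is the modulus of $\int(x/y)^k\,d\nu(y)$, taken over $(x,\infty)$ if $x>0$ and over $(-\infty,x]$ if $x<0$. On that half-line the integrand is monotone with values in $[0,1]$, so it is an average of indicators of intervals (its superlevel sets). The $\nu$-measure of any interval has modulus at most $2\Delta$, and \eqref{Unweight} follows.

It remains to bound $\Delta$. Let $V$ have the density $(1-\cos Tv)/(\pi Tv^2)$, whose characteristic function is $(1-|t|/T)_+$. With $h=6/T$ we have $\bbP(|V|>h)\leq4/(\pi Th)<\frac14$. By Fourier inversion,
$$
\bbE[D(z-V)]-\bbE[D(z'-V)]=\frac1{2\pi}\int_{-T}^T\frac{e^{-itz'}-e^{-itz}}{it}\,\hat\nu(t)\Big(1-\frac{|t|}T\Big)dt .
$$
Letting $z'\to-\infty$ shows that $|\bbE[D(z-V)]|\leq J/\pi$ for all $z$.

Fix $x$, and choose $\te=\pm1$ with $\te D(x)=|D(x)|$. We claim that
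\begin{equation}\label{Half}
\te D\geq|D(x)|-\eta\quad\text{on at least one of }[x-2h,x]\text{ and }[x,x+2h].
\end{equation}
On each of these intervals the contribution of $G$ to $D$ varies by at most $2hM=12M/T$. The contribution of $F$ is $D_F(u)=\int_{(-\infty,u]}y^k\,dF(y)$. If $k=0$ or $|x|>2h$, then $D_F$ is monotone on $[x-2h,x+2h]$, so $\te D_F\geq\te D_F(x)$ on one of the two halves. Otherwise $D_F$ varies there by at most $(4h)^k\leq24^k/T$. This proves \eqref{Half}.

Let $z$ be the midpoint of the interval given by \eqref{Half}. Since $\te D+\Delta\geq0$ everywhere,
$$
\frac J\pi+\Delta\geq\bbE[\te D(z-V)+\Delta]\geq\frac34\big(|D(x)|-\eta+\Delta\big).
$$
Taking the supremum over $x$ gives $\Delta\leq\frac2\pi J+\frac32\eta$, and \eqref{Unweight} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{SelfNorm}}
Fix $c\in(0,c_0]$ small enough for \cond{k}, and let $T\geq c\sig\geq1$. Apply Lemma \ref{Smooth} to the distribution function of $S/\sig$ and to $G=G_s$. By \eqref{Gform} we can take $M\leq C$. By Lemma \ref{Fourier}, the range $|t|\leq c\sig$ contributes at most $Cs^{m-1}$ to $J$. By \eqref{gdef} we have $|g^{(k)}(t)|\leq Ce^{-t^2/4}$, so $g^{(k)}$ contributes at most $Cs^{m-1}$ on the remaining range. Hence
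\begin{equation}\label{Quant}
\sup_{y\in\bbR}|y|^k\big|\bbP(S/\sig\leq y)-G_s(y)\big|\leq\frac C{\sig^{m-1}}+\frac CT+2\int_{c\sig\leq|t|\leq T}\frac{|f^{(k)}(t)|}{|t|}\,dt,
\end{equation}
where $C$ may depend on $c$ but not on $T$. Take $T=K\sig^{m-2}$ with $K$ large. By \cond{k}, the upper limit as $n\to\infty$ of $\sig^{m-2}$ times the left side is at most $C/K$. Now let $K\to\infty$. \qed

\begin{remark}
Inequality \eqref{Quant} needs only Assumption \ref{Grow}. For $T=c\sig$ its right side is $O(\sig^{-1})$. The argument of Section \ref{Reduc} with $r=0$ then gives $|F_n(x)-\Phi(x)|\leq C\sig_n^{-1}(1+|x|)^{-m}$, which is the non-uniform Berry--Esseen theorem of \cite{NonUBE}.
\end{remark}

\section{An example: proof of Proposition \ref{Counter}}\label{Ex}
This section is not used in the proof of Theorem \ref{Main}. The example rests on the fact that $f_n^{(m)}$ does not detect an atom at the origin. We insert such an atom into a nearly Gaussian law without changing the characteristic function at low frequencies.

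Let $\chi$ be a real, even, smooth function with compact support which equals $1$ on $[-1,1]$. Write $\chi(u)=\int e^{iux}\kappa(x)\,dx$, where $\kappa$ is a real even Schwartz function. Note that $\int\kappa=1$. Choose $a>0$ so that
$$
\rho(x)=a\max_{|z|\leq1}|\kappa(x+z)|
$$
is a probability density. A random variable $\xi$ with this density is symmetric and has all moments, so its characteristic function $\psi$ is real and has bounded derivatives of all orders. Let $Z$ be standard normal and independent of $\xi$. The density $\rho_n$ of $nZ+\xi$ satisfies
$$
\rho_n(x)=\bbE[\rho(x-nZ)]\geq\al_n|\kappa(x)|,\qquad \al_n:=a\,\bbP(|nZ|\leq1)\asymp n^{-1}.
$$
Therefore $(\rho_n-\al_n\kappa)\,dx+\al_n\del_0$ is a probability measure, where $\del_0$ is the unit mass at $0$. Let $S_n$ have this law. Its characteristic function is
\begin{equation}\label{psin}
\psi_n(u)=e^{-n^2u^2/2}\psi(u)+\al_n(1-\chi(u)).
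\end{equation}

The second term vanishes on $[-1,1]$. Thus $S_n$ is centered and $\sig_n^2=n^2+\bbE[\xi^2]$. Take $\ve\in(0,1)$ such that $\psi\geq\frac12$ on $[-\ve,\ve]$. For $j\geq3$ and $|t|\leq\ve\sig_n$,
$$
\Lambda_n^{(j)}(t)=\sig_n^{-j}(\ln\psi)^{(j)}(t/\sig_n)=O(\sig_n^{-j}),
$$
so Assumption \ref{Grow} holds for every $m$. Next, \eqref{psin} gives $|\psi_n^{(m)}(u)|\leq C_mn^me^{-n^2u^2/4}+\al_n|\chi^{(m)}(u)|$. Hence for every $c>0$,
$$
\int_{|t|\geq c\sig_n}\frac{|f_n^{(m)}(t)|}{|t|}\,dt=\sig_n^{-m}\int_{|u|\geq c}\frac{|\psi_n^{(m)}(u)|}{|u|}\,du=O(\sig_n^{-(m+1)}),
$$
so \cond{m} holds for every $m\geq3$.

On the other hand, $F_n$ has a jump of size $\al_n\asymp B_n^{-1}$ at $-A_n/B_n$. Every continuous function $\Psi$ therefore satisfies $\sup_x|F_n(x)-\Psi(x)|\geq\al_n/2$, which rules out an expansion of order $1$. \qed

\end{document}
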